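\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[top=3cm,bottom=3cm,right=3cm,left=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\Rb{{\mathbb R}}
\def\Pb{{\mathbb P}}
\def\Eb{{\mathbb E}}
\def\Hb{{\mathbb H}}
\def\Ac{{\mathcal A}}
\def\Cc{{\mathcal C}}
\def\Ec{{\mathcal E}}
\def\Fc{{\mathcal F}}
\def\Gc{{\mathcal G}}
\def\Hc{{\mathcal H}}
\def\Nc{{\mathcal N}}
\def\Tc{{\mathcal T}}
\def\X{{\bf X}}
\def\Z{{\bf Z}}
\def\z{{\bf z}}
\def\1{{\mathbf 1}}

\begin{document}

\title{Testing the simplifying assumption for vine copulas at the parametric rate in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonparametric tests of the simplifying assumption deal with one conditional copula and few covariates. Tests based on discretized conditioning events allow more covariates, but they concern another hypothesis. We show that the simplifying assumption itself, for a whole regular vine, can be tested nonparametrically at the rate $n^{-1/2}$ in every dimension. We build pseudo-observations by ranking recursively within strata, and compare their empirical copulas across boxes. Uniformly over all boxes and without sample splitting, the resulting statistics are equivalent to those of an oracle who knows the conditional margins. The associated permutation test has an asymptotically exact level at each edge and is consistent against every non-simplified density. Our only regularity condition is of Lipschitz type, and the Gaussian, Student, Clayton, Gumbel and Frank families satisfy it. The Lipschitz exponent is the exact threshold: with $s$-H\"older pair-copula densities, $s<1$, no test has a separation rate better than $n^{-6s^{d-2}}$ in dimension $d$.
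\end{abstract}

\medskip
{\bf MSC 2020:} Primary: 62G10, 62H05; Secondary: 62G20, 62G30, 62C20.

\section{Introduction}

Vine copulas assemble a multivariate law from bivariate conditional copulas \cite{BC}. They owe their tractability to the simplifying assumption \cite{HAF}, under which none of these copulas varies with the value of its conditioning variables. This assumption has been debated for a long time \cite{Nagler}. One would like the data to decide, without choosing parametric families. The obstacle is the dimension, since the last tree of a $d$-dimensional vine conditions on $d-2$ variables.

\medskip
Let $\X_1,\dots,\X_n$ be i.i.d.\ copies of a vector $\X\in\Rb^d$, $d\ge3$, that has a Lebesgue density. We call $\X_i$ the $i$-th row of the data. Fix a regular vine, whose edges are written $e=(a,b|D)$. An edge is {\it below} $e$ if its variables form a proper subset of $\{a,b\}\cup D$. Put $U_{a|D}:=F_{a|D}(X_a|\X_D)$, a uniform variable independent of $\X_D$. When the edge is fixed, we write
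$$U:=U_{a|D},\qquad V:=U_{b|D},\qquad \Z:=\X_D .$$
The conditional copula $C_{\z}$ is the law of $(U,V)$ given $\Z=\z$. The edge is {\it simplified} if $(U,V)$ is independent of $\Z$. The law $C_e$ of $(U,V)$ is then its pair-copula, and
\begin{equation}\label{rec}
U_{a|D\cup b}=\partial_2C_e(U,V),\qquad U_{b|D\cup a}=\partial_1C_e(U,V)\quad\text{a.s.}
\end{equation}
These variables are the arguments of the edges of the next tree. We want to test
$$\Hc_0:\ \text{every edge of the vine is simplified.}$$

For a single edge, semiparametric and nonparametric tests are given in \cite{ACY,DF,GOV}. They smooth with respect to $\Z$, which restricts them to low dimensions. Derumigny, Fermanian and Min \cite{DFM} avoid smoothing. They compare the Kendall's taus of $(X_a,X_b)$ given $\Z\in A$ over several boxes $A$, possibly chosen by a tree on a separate part of the sample. As they show, their hypothesis neither implies nor follows from its pointwise version. Kurz and Spanhel \cite{KS} do test a consequence of $\Hc_0$ in high dimension, by comparing correlations of estimates of $(U,V)$ across boxes. Their theory needs a correct parametric model for the pair-copulas, and their test only sees changes of correlation. To our knowledge, no available test of $\Hc_0$ is both nonparametric and free of the curse of dimension.

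\medskip
We construct such a test. Two facts make it possible. First, by \eqref{rec}, the conditional margins are compositions of bivariate functions under $\Hc_0$. They can be estimated at the rate $n^{-1/3}$, up to logarithms, in every tree. Second, when the estimates are ranked again inside each box, their error matters only at the second order. The combined effect is of order $n^{-2/3}$, which is negligible. Our main results are the following.
\begin{itemize}
\item The empirical copulas and Kendall's taus of our pseudo-observations are equivalent to the oracle ones, simultaneously over all boxes (Theorem~\ref{oracle}).
\item A permutation test has an asymptotically exact level, uniformly over a nonparametric class. It is consistent against every alternative and detects local alternatives at the rate $n^{-1/2}$ (Theorem~\ref{test}).
\item No test achieves this in every dimension if the Lipschitz condition is weakened to a H\"older condition, or if the last edge is tested on its own (Theorem~\ref{lower}).
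\end{itemize}

Several ingredients come from earlier work. Dimension-free estimation under $\Hc_0$ was established by Nagler and Czado \cite{NC} for kernel estimators. Our pseudo-observations are a binned, log-odds version of those of Hob\ae k Haff and Segers \cite{HS}, who conjectured an oracle expansion for their pair-copula estimator. With one covariate and without boxes, an oracle property is proved in \cite{PS}. The formulation of $\Hc_0$ through independence is used in \cite{KS}. We also borrow the contraction property of monotone rearrangements \cite{CFG}, and the conditioning argument by which Shah and Peters \cite{SP} avoid sample splitting. Perturbations hidden in small cells are the usual tool for lower bounds in conditional independence testing \cite{NBW}. We amplify them along the vine.

\medskip
Section~\ref{s2} defines the pseudo-observations. Section~\ref{s3} studies their dependence within boxes, and Section~\ref{s4} presents the test. Section~\ref{s5} contains the lower bounds. All proofs are in the appendices.

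\section{Pseudo-observations by stratified ranks}\label{s2}

Let $\lambda(u):=\log(u/(1-u))$ and $w:=n^{-1/3}$. Start with $\hat U_{i,a|\emptyset}:=R_i/(n+1)$, where $R_i$ is the rank of $X_{i,a}$ in the sample. Then treat the edges $(a,b|D)$ tree after tree:
\begin{enumerate}
\item split the rows into strata according to the value of $\lfloor\lambda(\hat U_{i,b|D})/w\rfloor$;
\item if row $i$ belongs to a stratum of size $m$, and $\hat U_{i,a|D}$ has rank $R_i$ in this stratum, set $\hat U_{i,a|D\cup b}:=R_i/(m+1)$;
\item define $\hat U_{i,b|D\cup a}$ in the same way, exchanging $a$ and $b$.
\end{enumerate}
Throughout the paper, ties among the $\hat U_{i,a|D}$ are broken according to the values $X_{i,a}$. Only one variable is discretized at each step, and the total cost is $O(d^2n\log n)$. Note that $(\hat U_{i,a|D})_{i\le n}$ depends only on the columns $a$ and $D$ of the data.

\medskip
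For $L\ge1$, let $\Cc(L)$ be the set of bivariate copulas $C$ with the following property. The derivatives $\partial_1C$ and $\partial_2C$ exist on $(0,1)^2$, take their values in $(0,1)$, and the maps
$$g_j(x,y):=\lambda\big(\partial_jC(\lambda^{-1}(x),\lambda^{-1}(y))\big),\qquad j=1,2,$$
satisfy, for every $t\geq 1$,
\begin{equation}\label{lip}
|g_j(x,y)-g_j(x',y')|\le Lt^L\big(|x-x'|+|y-y'|\big)\qquad\text{on }[-t,t]^2 .
\end{equation}
An edge is {\it $L$-regular} if it is simplified and $C_e\in\Cc(L)$. The log-odds scale allows unbounded densities and tail dependence.

\begin{prop}\label{examples}
If $C$ has a density $c$ such that $\log c(\lambda^{-1}(x),\lambda^{-1}(y))$ is $K$-Lipschitz in each variable on $\Rb^2$, then $C\in\Cc(2K+2)$. This covers all Lipschitz densities that are bounded away from zero, in particular Frank's. It also covers the Clayton ($\theta>0$), Gumbel and Student ($|\rho|<1$) copulas. Every Gaussian copula with $|\rho|<1$ belongs to some $\Cc(L)$ as well.
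\end{prop}

Fix any $\gamma>0$. We write $x\lesssim y$ for $x\le K(\log n)^Ky$, and ``w.h.p.'' for ``with probability at least $1-Kn^{-\gamma}$''. Here $n\ge 3$, and $K$ depends only on $|D|$, $L$ and $\gamma$.

\begin{prop}\label{rate}
If the edges below $e=(a,b|D)$ are $L$-regular, then w.h.p.
$$\sum_{i=1}^n\big(\lambda(\hat U_{i,a|D})-\lambda(U_{i,a|D})\big)^2\lesssim n^{1/3},$$
and the same bound holds with $b$ in place of $a$.
\end{prop}

\section{Copulas and Kendall's taus within boxes}\label{s3}

Fix an edge $e$ with $D\ne\emptyset$, and denote its pseudo-observations by $(\hat U_i,\hat V_i)$. For a set $S$ of $N\geq 1$ rows, let $\hat r_i$ and $\hat r_i'$ be the ranks of $\hat U_i$ and $\hat V_i$ {\it within $S$}. Define
$$\hat C_S(u,v):=\frac1N\sum_{i\in S}\1\{\hat r_i\le Nu,\ \hat r'_i\le Nv\},$$
and let $\hat\tau_S$ be the Kendall's tau of these ranks when $N\ge2$. The oracle quantities $r_i,r_i',C_S,\tau_S$ are defined likewise from the unobserved pairs $(U_i,V_i)$. A box is a product of $|D|$ intervals. For a box $A$ and a permutation $\pi$ of the rows, set
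$$S^\pi_A:=\{i:\Z_{\pi(i)}\in A\}.$$
The norm $\|\cdot\|_1$ is that of $L^1([0,1]^2)$. To cover alternatives, we introduce $\omega_e\in[0,\sqrt2]$ by
$$\omega_e^2:=\inf_{C\in\Cc(L)}\Eb\Big[\sup_v|\partial_1C_{\Z}(U,v)-\partial_1C(U,v)|^2+\sup_u|\partial_2C_{\Z}(u,V)-\partial_2C(u,V)|^2\Big].$$
Here the derivatives of $C_\Z$ are understood as conditional distribution functions. Thus $\omega_e=0$ when $e$ is $L$-regular.

\begin{thm}\label{oracle}
Assume that the edges below $e$ are $L$-regular. Let $\pi$ be a fixed or random permutation, independent of the data. Then w.h.p., simultaneously for all boxes $A$ and with $S=S_A^\pi$,
\begin{equation}\label{or1}
|S|\,\|\hat C_S-C_S\|_1\lesssim n^{1/3}+\omega_e\,n^{2/3}.
\end{equation}
If $e$ is $L$-regular too, then w.h.p., simultaneously for all boxes with $|S|\ge2$,
\begin{equation}\label{or2}
|S|\,|\hat\tau_S-\tau_S|\lesssim n^{1/3}.
\end{equation}
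\end{thm}

The sampling fluctuations of $|S|C_S$ and $|S|\tau_S$ are of order $n^{1/2}$ for a fixed box. Estimating the lower trees therefore has no first-order effect. In particular, a Wald test in the manner of \cite{DFM} becomes a test of the pointwise assumption once it is applied to our pseudo-observations.

\begin{cor}\label{wald}
Assume that $e$ and the edges below it are $L$-regular. Let $A_1,\dots,A_m$, $m\geq 2$, be a fixed partition into boxes of positive probability. Denote by $N_k$ the number of rows with $\Z_i\in A_k$, by $\hat\tau_k$ their Kendall's tau $\hat\tau_S$, and set $\bar\tau:=\sum_kN_k\hat\tau_k/n$. Let $\hat\sigma^2$ be four times the empirical variance of the $n$ numbers $(n-1)^{-1}\sum_{j}{\rm sign}(\hat r_i-\hat r_j)\,{\rm sign}(\hat r'_i-\hat r'_j)$, with ranks taken in the full sample. Then $\hat\sigma^{-2}\sum_kN_k(\hat\tau_k-\bar\tau)^2$ converges in law to $\chi^2_{m-1}$.
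\end{cor}

\section{An omnibus permutation test}\label{s4}

Kendall's tau misses some alternatives, and good boxes are rarely known in advance. We therefore compare whole copulas over all boxes. Let $\hat C$ be $\hat C_S$ for the full sample, and define
$$\hat\Tc^\pi:=n^{-1/2}\max_A\,|S_A^\pi|\,\|\hat C_{S^\pi_A}-\hat C\|_1,$$
where empty sets contribute zero. Fix an integer $B\ge1$. Let $\pi_0$ be the identity, and draw $\pi_1,\dots,\pi_B$ independently and uniformly. The p-value of the edge is
$$\hat p_e:=\frac1{B+1}\sum_{k=0}^B\1\{\hat\Tc^{\pi_k}\ge\hat\Tc^{\pi_0}\}.$$
The pseudo-observations are computed only once.

The population quantity behind the statistic is
$$\Delta_e:=\sup_A\Pb(\Z\in A)\,\|\bar C_A-\bar C\|_1,\qquad \bar C_A:=\Eb[C_\Z\,|\,\Z\in A],\quad \bar C:=\Eb[C_\Z].$$
Since boxes determine measures and copulas are continuous, $\Delta_e=0$ if and only if $e$ is simplified.

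\begin{thm}\label{test}
Fix $d$, the vine, $L$ and $B$.
\begin{enumerate}[(i)]
\item For every $\alpha\in(0,1)$, we have $\Pb(\hat p_e\le\alpha)\to\lfloor\alpha(B+1)\rfloor/(B+1)$, uniformly over the laws for which $e$ and the edges below it are $L$-regular.
\item For every law with a density that violates $\Hc_0$, $\Pb\big(\min_e\hat p_e=1/(B+1)\big)\to1$. No regularity is needed.
\item For every $\beta>0$, there is $K=K(|D|,L,B,\beta)$ with the following property. If the edges below $e$ are $L$-regular and
\begin{equation}\label{power}
\Delta_e\ge Kn^{-1/2}+K(\log n)^K\,\omega_e\,n^{-1/3},
\end{equation}
then $\Pb\big(\hat p_e=1/(B+1)\big)\ge1-\beta$.
\end{enumerate}
\end{thm}

There are $q_d:=(d-1)(d-2)/2$ edges with $D\neq\emptyset$. Take $B+1\ge q_d/\alpha$ and reject $\Hc_0$ when $\min_e\hat p_e\le\alpha/q_d$. By (i), the asymptotic level is at most $\alpha$, uniformly over the vines with pair-copulas in $\Cc(L)$. By (ii), the test is consistent against all alternatives.

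Part (iii) is meant for a first edge at which $\Hc_0$ fails, and it assumes nothing about $\z\mapsto C_\z$. When $\omega_e\le n^{-1/5}$, condition \eqref{power} reduces to $\Delta_e\ge K'n^{-1/2}$. This range includes the usual local alternatives, for which $\omega_e=O(n^{-1/2})$. For any other alternative, a separation of order $n^{-1/3}$, up to logarithms, is sufficient. Neither exponent depends on $d$.

\begin{rem}
The statistic of any box selected from the data is at most $\hat\Tc^{\pi_0}$. It can thus be compared with the same critical value, and a tree as in \cite{DFM} may be grown on the full sample. The maximum involves at most $(n+1)^{2|D|}$ sets. To reduce the cost, one may keep only the boxes that constrain at most $\ell\ge1$ coordinates. These include the nodes of all trees of depth $\ell$. Parts (i) and (iii) then hold with the same proofs, with $\Delta_e$ restricted to these boxes.
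\end{rem}

\section{Lower bounds}\label{s5}

Label the variables so that the last edge is $e^*=(d-1,d\,|\,1,\dots,d-2)$. The rate $n^{-1/2}$ cannot be improved. Indeed, the density $1+\varepsilon\sin(2\pi x_1)(1-2x_{d-1})(1-2x_d)$ on $[0,1]^d$ has $\Delta_{e^*}$ of order $\varepsilon$ and $\omega_{e^*}\le2\varepsilon$. Its chi-square divergence from the uniform law is at most $\varepsilon^2$.

We now examine the assumptions. For $0<s\le1$ and $M\ge1$, consider the copulas whose density takes its values in $[1/2,3/2]$ and satisfies
$$|c(u,v)-c(u',v')|\le M(|u-u'|+|v-v'|)^s .$$
Let $\Nc(s,M)$ be the set of laws for which every edge is simplified with such a pair-copula. Let $\Ac(s,M)$ be the set of laws for which this holds at every edge other than $e^*$. By Proposition~\ref{examples}, Theorem~\ref{test} applies to these classes when $s=1$.

Say that $\delta$ is {\it undetectable} for a pair of classes $(\Nc,\Ac)$ if, for every test, there are $P\in\Nc$ and $Q\in\Ac$ such that
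$$\Delta_{e^*}(Q)\ge50^{-d}\delta^2,\qquad\omega_{e^*}(Q)\le2\delta,\qquad P^n(\text{reject})+Q^n(\text{accept})\ge1-1/n .$$

\begin{thm}\label{lower}
The following holds for every regular vine, every $d\ge3$ and every $n$.
\begin{enumerate}[(i)]
\item If $s<1$, some $\delta\ge20^{-d}n^{-3s^{d-2}}$ is undetectable for $(\Nc(s,1),\Ac(s,1))$.
\item If $M\ge10$ and $n^3\le(M/10)^{d-2}$, then $\delta=1/10$ is undetectable for $(\Nc(1,M),\Ac(1,M))$.
\item Let $\Ac$ be the set of laws on $[0,1]^d$ whose density is $1$-Lipschitz in each variable, with values in $[1/2,3/2]$. Let $\Nc$ be its subset on which $e^*$ is simplified. Then some $\delta\ge n^{-3/(d-2)}/80$ is undetectable for $(\Nc,\Ac)$.
\end{enumerate}
\end{thm}

In (i), suppose that $s^{d-2}<1/12$. The alternatives $Q$ then satisfy \eqref{power} for large $n$, yet no valid test detects them. Hence, {\it on the H\"older scale $0<s\le1$, the guarantees of Theorem~\ref{test} are attainable in every dimension if and only if $s=1$.} For $s<1$, the best exponent tends to zero geometrically with $d$.

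Part (ii), with $M$ large, shows that the constant in \eqref{power} must grow at least exponentially with the tree level. Part (iii) shows that the last edge, tested alone, suffers from the curse of dimension even with Lipschitz densities. The parametric rate comes from testing the lower trees at the same time.

\section{Conclusion}

Comparing dependence across boxes yields a test of the pointwise simplifying assumption, provided that it is applied to stratified ranks and that the vine is tested as a whole. The test is nonparametric and needs no sample splitting. Its local separation rate is $n^{-1/2}$ in every dimension, and its Lipschitz exponent cannot be lowered.

Some questions remain. We do not know whether the second term in \eqref{power} can be removed. The vine structure has been fixed in advance. Finally, our results are theoretical: the constants are not optimized, and finite-sample behavior has not been studied numerically.

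\appendix
\section{Proofs}

The constant $K$ may change from line to line. Put $t_n:=(\gamma+2)\log n$. For a uniform variable $W$, we have $\Pb(|\lambda(W)|>t_n)\le2n^{-\gamma-2}$. Therefore, w.h.p., the log-odds of all the variables $U_{i,a|D}$ involved lie in $[-t_n,t_n]$. Those of the pseudo-observations always lie in $[-\log n,\log n]$. On $[-t_n,t_n]^2$, the Lipschitz constant in \eqref{lip} is $\lesssim1$. Recall also that $\lambda^{-1}$ is $1/4$-Lipschitz.

\begin{lem}\label{sort}
Let $(r_i)$ be a ranking along which the numbers $s_i$ are nondecreasing. For any numbers $y_i$ with order statistics $y_{(j)}$,
$$\sum_i(y_{(r_i)}-y_i)^2\le4\sum_i(s_i-y_i)^2 .$$
\end{lem}
\begin{proof}
We have $s_i=s_{(r_i)}$. Sorting two vectors does not increase their Euclidean distance, so $\sum_i(y_{(r_i)}-s_i)^2\le\sum_i(y_i-s_i)^2$. Apply the triangle inequality.
\end{proof}

\begin{lem}\label{cop}
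Take $N$ points of $(0,1]^2$ without ties. Let $H$ be their empirical distribution function and $C_N$ their empirical copula, defined as in Section~\ref{s3}. For every copula $C$,
$$\|C_N-C\|_\infty\le3\|H-C\|_\infty+2/N .$$
\end{lem}
\begin{proof}
We have $C_N(u,v)=H(u',v')$, where $u'$ is the $\lfloor Nu\rfloor$-th order statistic of the first coordinate (zero if $\lfloor Nu\rfloor=0$), and similarly for $v'$. Since $H(u',1)=\lfloor Nu\rfloor/N$, we get $|u'-u|\le\|H-C\|_\infty+1/N$. Conclude by the Lipschitz property of $C$.
\end{proof}

\subsection{Proof of Proposition~\ref{rate}}

Consider first $m\le n$ independent uniform variables $W_i$. Then $\lambda(W_{(j)})$ has the law of $\log\Gamma_j-\log\Gamma'_{m+1-j}$, for independent Gamma variables with the indicated shapes. Chernoff's bound gives $\Pb(|\log(\Gamma_j/j)|>t/\sqrt j)\le2e^{-t/3}$ for $t\ge1$. Take $t=K\log n$ and sum the squares over $j$. With probability at least $1-n^{-\gamma-1}$,
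\begin{equation}\label{os}
\sum_{j=1}^m\Big(\lambda(W_{(j)})-\lambda\big(\tfrac j{m+1}\big)\Big)^2\lesssim\sum_{j=1}^m\frac1{\min(j,m+1-j)}\lesssim1 .
\end{equation}
This settles the case $D=\emptyset$.

For the induction step, take an $L$-regular edge $(a,b|D)$ whose two inputs satisfy the bound. Put $W_i:=U_{i,a|D\cup b}$ and $\hat W_i:=\hat U_{i,a|D\cup b}$. The strata depend only on the columns $b$ and $D$. The $W_i$ are i.i.d.\ uniform and independent of these columns. Hence \eqref{os} holds w.h.p.\ in all the strata at once. There are at most $2w^{-1}\log n+2\lesssim n^{1/3}$ nonempty strata.

In the stratum where $\lambda(\hat V_i)\in[kw,(k+1)w)$, set $s_i:=g_2(\lambda(\hat U_i),kw)$. These numbers are nondecreasing along the ranks $R_i$, because $\partial_2C_e(\cdot,v)$ is nondecreasing. By \eqref{rec} and \eqref{lip},
$$|s_i-\lambda(W_i)|\lesssim|\lambda(\hat U_i)-\lambda(U_i)|+|\lambda(\hat V_i)-\lambda(V_i)|+w .$$
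Insert $\lambda(W_{(R_i)})$ between $\lambda(\hat W_i)$ and $\lambda(W_i)$, with order statistics taken in the stratum. By \eqref{os} and Lemma~\ref{sort},
$$\sum_i\big(\lambda(\hat W_i)-\lambda(W_i)\big)^2\lesssim n^{1/3}+\sum_i\big(s_i-\lambda(W_i)\big)^2\lesssim n^{1/3}+nw^2=2n^{1/3}.\eqno\Box$$

\subsection{Proof of Theorem~\ref{oracle}}

Put $x_i:=\lambda(U_i)$, $\varepsilon_i:=|\lambda(\hat U_i)-x_i|$ and $\varepsilon'_i:=|\lambda(\hat V_i)-\lambda(V_i)|$. By Proposition~\ref{rate}, w.h.p.,
$$\Ec:=1+\sum_{i=1}^n(\varepsilon_i^2+\varepsilon_i'^2)\lesssim n^{1/3}.$$
There are at most $(n+1)^{2|D|}$ distinct sets $S=S_A^\pi$, and they are determined by $\pi$ and the $\Z_i$. A union bound over them costs only a factor $\log n$ in the exponential inequalities below. We write $N=|S|$. Sums and order statistics refer to $S$.

Let $\Gc$ be the $\sigma$-field generated by $\pi$ and the columns $a$ and $D$. The sets $S$ and the variables $U_i,\hat U_i$ are $\Gc$-measurable. Given $\Gc$, the $V_i$ are independent, with continuous distribution functions $G_i(v):=\partial_1C_{\Z_i}(U_i,v)$.

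\medskip
{\it Step 1: displacement of the ranks.} Given $\pi$ and the $\Z_i$, the $U_i$ are i.i.d.\ uniform, whether or not $e$ is simplified. Apply Bernstein's inequality to the intervals with endpoints on a grid of mesh $1/n$. W.h.p., for all $S$ and all intervals $I$,
\begin{equation}\label{count}
\#\{i\in S:U_i\in I\}\le2N|I|+K\log n .
\end{equation}
Set $d_i:=|x_{(\hat r_i)}-x_i|$. Lemma~\ref{sort} gives $\sum_id_i^2\le4\Ec$, and \eqref{count} gives $|\hat r_i-r_i|\lesssim Nd_i+1$. Therefore
\begin{equation}\label{disp}
\sum_i(\hat r_i-r_i)^2\lesssim N^2\Ec,\qquad\sum_i|\hat r_i-r_i|\lesssim N^{3/2}\Ec^{1/2}.
\end{equation}
The same bounds hold for $\hat r'_i-r'_i$.

\medskip
{\it Step 2: decomposition.} Define $\delta_{ij}:=\1\{\hat r_i\le j\}-\1\{r_i\le j\}$, and $\delta'_{il}$ likewise from the second coordinate. Then
$$\sum_i\delta_{ij}=0,\qquad\sum_j|\delta_{ij}|=|\hat r_i-r_i| .$$
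The first identity is the benefit of ranking within $S$. The quantity $N\|\hat C_S-C_S\|_1$ is the average, over $0\le j,l<N$, of the absolute value of
\begin{equation}\label{dec}
\sum_i\delta_{ij}\1\{r'_i\le l\}+\sum_i\delta'_{il}\1\{r_i\le j\}+\sum_i\delta_{ij}\delta'_{il}.
\end{equation}
The third sum contributes at most $N^{-2}\sum_i|\hat r_i-r_i||\hat r'_i-r'_i|\lesssim\Ec$, by \eqref{disp}. The first two sums are symmetric, so we treat only the first. It vanishes if $j=0$ or $l=0$.

Otherwise, put $v:=V_{(l)}$. Choose $C\in\Cc(L)$ that attains the infimum defining $\omega_e^2$ up to $1/n$. Since $\sum_i\delta_{ij}=0$, the first sum equals $M_1+M_2+M_3$, where
\begin{align*}
M_1&:=\sum_i\delta_{ij}\big(\1\{V_i\le v\}-G_i(v)\big),\\
M_2&:=\sum_i\delta_{ij}\big(G_i(v)-\partial_1C(U_i,v)\big),\\
M_3&:=\sum_i\delta_{ij}\big(\partial_1C(U_i,v)-\partial_1C(U_{(j)},v)\big).
\end{align*}

\medskip
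{\it Step 3: the three terms.} We bound $M_1$ uniformly in $v$. Given $\Gc$, choose $n+1$ values of $v$ between which $\sum_{i=1}^nG_i$ increases by one. At each of them, apply Hoeffding's inequality separately to the rows with $\delta_{ij}=1$ and to those with $\delta_{ij}=-1$. Interpolate by monotonicity. W.h.p., for all $S$, $j$ and $v$,
$$|M_1|\lesssim1+\Big(\sum_i|\delta_{ij}|\Big)^{1/2}.$$
By Jensen's inequality and \eqref{disp}, the average over $j$ is $\lesssim(N\Ec)^{1/4}$.

For $M_2$, set $\eta_i:=\sup_v|G_i(v)-\partial_1C(U_i,v)|\le1$. Bernstein's inequality gives $\sum_{i=1}^n\eta_i^2\lesssim n\omega_e^2+1$ w.h.p. The average of $|M_2|$ is at most
$$N^{-1}\sum_i|\hat r_i-r_i|\,\eta_i\lesssim\Ec^{1/2}(n\omega_e^2+1)^{1/2}.$$

For $M_3$, note that $\delta_{ij}\ne0$ forces $j$ to lie between $r_i$ and $\hat r_i$. Then $|x_i-x_{(j)}|\le d_i$. By \eqref{lip}, the average of $|M_3|$ is $\lesssim N^{-1}\sum_i|\hat r_i-r_i|\,d_i\lesssim\Ec$.

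In total, $N\|\hat C_S-C_S\|_1\lesssim\Ec+(n\Ec)^{1/4}+\omega_e(n\Ec)^{1/2}$. This proves \eqref{or1}.

\medskip
{\it Step 4: Kendall's tau.} Now $e$ is $L$-regular, and $G_i=\partial_1C_e(U_i,\cdot)$. Write $s_{ik}:={\rm sign}(r_i-r_k)$, and define $\hat s_{ik},s'_{ik},\hat s'_{ik}$ similarly. Then
\begin{equation}\label{dec2}
N(N-1)(\hat\tau_S-\tau_S)=\sum_{i\ne k}(\hat s_{ik}-s_{ik})s'_{ik}+\sum_{i\ne k}s_{ik}(\hat s'_{ik}-s'_{ik})+\sum_{i\ne k}(\hat s_{ik}-s_{ik})(\hat s'_{ik}-s'_{ik}).
\end{equation}
Let $\Fc$ be the $\Gc$-measurable set of pairs with $\hat s_{ik}\ne s_{ik}$. Such a pair satisfies $|x_i-x_k|\le2\max(\varepsilon_i,\varepsilon_k)$. Assign it to the index with the larger error. By \eqref{count}, index $i$ receives $\lesssim N\varepsilon_i+1$ pairs. Hence
\begin{equation}\label{flip}
|\Fc|\lesssim N^{3/2}\Ec^{1/2},\qquad\sum_{(i,k)\in\Fc}|x_i-x_k|\lesssim N\Ec .
\end{equation}
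By Markov's inequality, w.h.p., $\Pb(|\lambda(V_i)|>t_n\,|\,\Gc)\le1/n$ for every $i$. Together with \eqref{lip}, this gives
$$\big|\Eb[s'_{ik}|\Gc]\big|\le2\sup_v|G_i(v)-G_k(v)|\lesssim|x_i-x_k|+1/n .$$
The conditional mean of the first sum in \eqref{dec2} is thus $\lesssim N\Ec$. Changing $V_i$ alters this sum by at most $8f_i$, where $f_i:=\#\{k:(i,k)\in\Fc\}$. Moreover, $\sum_if_i^2\le N|\Fc|$. By the bounded differences inequality given $\Gc$, the sum deviates from its conditional mean by $\lesssim N(N\Ec)^{1/4}$, w.h.p. The second sum is symmetric.

For the third sum, put $\varepsilon_i^*:=\varepsilon_i+\varepsilon_i'$. Assign each pair that is reversed in both coordinates to its index $i$ with the larger $\varepsilon^*_i$. On the log-odds scale, the other point lies in $[-t_n,t_n]^2$ and in the square of half-side $2\varepsilon_i^*$ centered at point $i$. The mass of a rectangle $I\times[v_1,v_2]$ under $C_e$ is $\int_I(\partial_1C_e(u,v_2)-\partial_1C_e(u,v_1))\,du$. By \eqref{lip}, our region has mass $\lesssim(\varepsilon_i^*)^2$. The pairs $(U_i,V_i)$ are now i.i.d.\ given the $\Z_i$ and $\pi$, so \eqref{count} extends to rectangles, with their $C_e$-mass in place of $|I|$. The third sum is therefore $\lesssim\sum_i(N(\varepsilon_i^*)^2+1)\lesssim N\Ec$. This proves \eqref{or2}. \hfill$\Box$

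\subsection{Proof of Corollary~\ref{wald}}

Given the $\Z_i$, the oracle samples in the boxes are independent and drawn from $C_e$. By the central limit theorem for U-statistics and \eqref{or2}, the variables $\sqrt{N_k}(\hat\tau_k-\tau)$ converge to independent centered normal variables. Here $\tau$ is the Kendall's tau of $C_e$, and the common variance is $\sigma^2=4\,{\rm Var}(4C_e(U,V)-2U-2V+1)$.

The origin lies in the support of $C_e$. If $\sigma=0$, the variable $4C_e(U,V)-2U-2V+1$ would thus equal one a.s. This gives $\tau=1$, which is impossible in $\Cc(L)$. Finally, by \eqref{flip}, only $o_P(n^2)$ signs differ from the oracle ones. Hence $\hat\sigma^2\to\sigma^2$ in probability, and the result follows. \hfill$\Box$

\subsection{Proof of Theorem~\ref{test}}

Let $\Tc^{\pi}$ be the oracle version of $\hat\Tc^\pi$. If the edges below $e$ are $L$-regular, Theorem~\ref{oracle} shows that w.h.p., for every $k\le B$,
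\begin{equation}\label{close}
|\hat\Tc^{\pi_k}-\Tc^{\pi_k}|\lesssim n^{-1/6}+\omega_e\,n^{1/6}.
\end{equation}

{\it Proof of (i).} Here $\omega_e=0$, and $\Tc^{\pi_0},\dots,\Tc^{\pi_B}$ are exchangeable. Take any sequence of laws in the class. It suffices to find a subsequence along which these statistics converge to i.i.d.\ variables without atoms. By \eqref{close}, the $\hat\Tc^{\pi_k}$ then have the same limit, so the rank of $\hat\Tc^{\pi_0}$ is asymptotically uniform.

The sets $S_A^\pi$ depend only on ranks, so we may assume that $\Z$ has uniform margins. Along a subsequence, its law converges to some $\mu$, uniformly over boxes. The values $g_j(0,0)$ are bounded over $\Cc(L)$, by \eqref{lip} and the identity $\int_0^1\partial_1C(u,1/2)\,du=1/2$ and its analogue for $\partial_2C$. By the Arzel\`a--Ascoli theorem, we may assume that the pair-copulas $C^{(n)}$ converge to some $C\in\Cc(L)$, with locally uniform convergence of their derivatives. Define
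$$\Hb^k_n(A,u,v):=n^{-1/2}\sum_{i\in S_A^{\pi_k}}\big(\1\{U_i\le u,V_i\le v\}-C^{(n)}(u,v)\big).$$
Boxes form a VC class. Each $\Hb_n^k$ is therefore bounded in probability and asymptotically equicontinuous, uniformly in the underlying law \cite[Theorem 2.8.3]{VW}. Given the $\Z_i$ and the permutations, the central limit theorem applies to the finite-dimensional laws. The frequency $|S_A^{\pi_k}\cap S_{A'}^{\pi_l}|/n$ tends to $\mu(A\cap A')$ if $k=l$, and to $\mu(A)\mu(A')$ otherwise. It follows that the processes
$$\Hb^k_n(A,\cdot)-\mu(A)\,\Hb^k_n(\Rb^{|D|},\cdot),\qquad k=0,\dots,B,$$
converge jointly to i.i.d.\ centered Gaussian processes $\Hb^k(A,\cdot)$.

Put $(\Lambda f)(u,v):=f(u,v)-\partial_1C(u,v)f(u,1)-\partial_2C(u,v)f(1,v)$. We claim that, with $S=S_A^{\pi_k}$ and $N=|S|$,
\begin{equation}\label{lin}
\sup_A\big\|n^{-1/2}N(C_S-C^{(n)})-\Lambda\Hb_n^k(A,\cdot)\big\|_1=o_P(1).
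\end{equation}
By Lemma~\ref{cop}, both terms are bounded pointwise by $3\|\Hb_n^k(A,\cdot)\|_\infty+2n^{-1/2}$. By equicontinuity, we can thus discard the boxes with $\mu(A)<\eta$, for a small $\eta$. The same bound lets us discard a thin strip along the boundary of $[0,1]^2$. With $u',v'$ as in the proof of Lemma~\ref{cop},
$$NC_S(u,v)=NC^{(n)}(u',v')+\sqrt n\,\Hb^k_n(A,u',v'),\qquad N(u'-u)=-\sqrt n\,\Hb_n^k(A,u',1)+O(1),$$
and similarly for $v'$. On the remaining boxes, $u'-u$ and $v'-v$ are uniformly $O_P(n^{-1/2})$. The mean value theorem and equicontinuity then give \eqref{lin}.

Consequently, the $\Tc^{\pi_k}$ converge jointly to the i.i.d.\ variables $\sup_A\|\Lambda\Hb^k(A,\cdot)\|_1$. The law of a continuous seminorm of a centered Gaussian element has no atom, except possibly at zero \cite[Theorem 11.1]{DLS}. To exclude zero, take $A$ with $\mu(A)=1/2$ and $(u,v)\in(0,1)^2$. The variance of $\Lambda\Hb^k(A,u,v)$ is
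$$\tfrac14{\rm Var}\big(\1\{U\le u,V\le v\}-\partial_1C(u,v)\1\{U\le u\}-\partial_2C(u,v)\1\{V\le v\}\big),$$
with $(U,V)\sim C$. It is positive, because the four quadrants at $(u,v)$ have positive mass and the function is not additive in the two indicators. As the paths are continuous on $(0,1)^2$, the limit is a.s.\ positive.

\medskip
{\it A bound on the permuted statistics.} We show that, for any data and a uniform $\pi$,
\begin{equation}\label{perm}
\Eb[\hat\Tc^\pi\,|\,\text{data}]\le K(|D|).
\end{equation}
Let $S$ range over the index sets of boxes, and $Q$ over the sets $\{i:\hat r_i\le j,\ \hat r'_i\le l\}$, with full-sample ranks. Put $Y(S,Q):=|\pi^{-1}(S)\cap Q|-|S||Q|/n$. Hoeffding's inequality holds for sampling without replacement \cite{Hoe}. Hence the increments of $Y$ are sub-Gaussian for the distance $K(|S\triangle S'|+|Q\triangle Q'|)^{1/2}$. Both classes are VC, so Dudley's entropy bound gives $\Eb\max|Y|\le K\sqrt n$.

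The function $\hat C$ is within $2/n$ of a copula, namely its bilinear interpolation. Apply Lemma~\ref{cop} with this copula to the points $(\hat r_i/n,\hat r_i'/n)$, $i\in\pi^{-1}(S)$. This yields $\sqrt n\,\hat\Tc^\pi\le3\max|Y|+K$, and \eqref{perm} follows.

\medskip
{\it Proof of (iii).} Choose $A$ with $\Pb(\Z\in A)\|\bar C_A-\bar C\|_1\ge\Delta_e/2$, and put $S=S_A^{\pi_0}$. Given $S$, the pairs $(U_i,V_i)$, $i\in S$, are i.i.d.\ from the copula $\bar C_A$. Lemma~\ref{cop} gives $\Eb\big[|S|\,\|C_S-\bar C_A\|_\infty\big]\le K\sqrt n$. The same holds for the full sample and $\bar C$. Moreover, $|S|/n$ has mean $\Pb(\Z\in A)$ and variance at most $1/n$. Therefore
$$\Tc^{\pi_0}\ge\sqrt n\,\Delta_e/2-\xi,\qquad\text{where }\xi\ge0\text{ and }\Eb\,\xi\le K .$$
Combine this with \eqref{close}, \eqref{perm} and Markov's inequality. If the constant in \eqref{power} is large enough, then $\hat\Tc^{\pi_0}>\max_{k\ge1}\hat\Tc^{\pi_k}$ with probability at least $1-\beta$. For bounded $n$, a large constant makes \eqref{power} void.

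\medskip
{\it Proof of (ii).} Take a non-simplified edge $e$ in the lowest possible tree. We first show that
\begin{equation}\label{cons}
n^{-1}\sum_i\big((\hat U_i-U_i)^2+(\hat V_i-V_i)^2\big)\to0\quad\text{in probability.}
\end{equation}
We repeat the induction of Proposition~\ref{rate} on the uniform scale. Consider an edge below $e$, with input $(U,V)$ and output $W=\partial_2C(U,V)$. Its pair-copula $C$ has a density. By mollification, for every $\eta>0$ there is a Lipschitz function $h_\eta(u,v)$, nondecreasing in $u$, such that $\Eb(h_\eta(U,V)-W)^2\le\eta$.

In the $k$-th stratum, set $s_i:=h_\eta(\hat U_i,\lambda^{-1}(kw))$. The induction hypothesis gives $n^{-1}\sum_i(s_i-W_i)^2\le\eta+o_P(1)$. Each of the $o(n)$ strata satisfies $\sum_j\Eb(W_{(j)}-j/(m+1))^2\le1$. Lemma~\ref{sort} then yields $n^{-1}\sum_i(\hat W_i-W_i)^2\le4\eta+o_P(1)$. As $\eta$ is arbitrary, \eqref{cons} follows.

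Now fix a box of positive probability with $\bar C_A\ne\bar C$. By \eqref{cons}, the empirical distribution function of the pseudo-observations in this box converges uniformly to $\bar C_A$. That of the full sample converges to $\bar C$. Break the ties by arbitrarily small perturbations and apply Lemma~\ref{cop}. We obtain $\hat\Tc^{\pi_0}\to\infty$ in probability, and \eqref{perm} concludes. \hfill$\Box$

\subsection{Proof of Theorem~\ref{lower}}

Put $\varphi(x):=x(1-x)$, $\chi:=\varphi\varphi'$ and $\z=(x_1,\dots,x_{d-2})$. Then $|\varphi'|\le1$, $|\chi'|\le1$, and
$$\int_0^1\varphi=\frac16,\qquad\int_0^1\chi=0,\qquad\int_0^1\chi\varphi'=\frac1{30}.$$

{\it Step 1: the null laws for (i) and (ii).} Every regular vine contains, after relabeling, the chain of edges $(j,j+1\,|\,1,\dots,j-1)$, $1\le j<d$. Indeed, given the $j$-th of them, the vine has an edge with variables $\{1,\dots,j\}$. This edge has $j$ in its conditioned pair, and we give the label $j-1$ to the other member of the pair.

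Take $M=1$ in case (i) and $s=1$ in case (ii). Define
$$h_1:=\frac1{2n^3},\qquad\delta_j:=\frac{\min(1,Mh_j^s)}{10},\qquad h_{j+1}:=\frac1{\lfloor1/\delta_j\rfloor}\in[\delta_j,2\delta_j],\qquad\delta:=\delta_{d-2}.$$
Since $\delta_{j+1}\ge\min(1,M\delta_j^s)/10$, the number $\delta$ has the size announced in each case.

Cut the range of $x_1$ into cells of length $h_1$. Let $\xi$ assign a sign to each cell, and write $\sigma$ for the sign of the cell that contains $x_1$. Put
$$\psi_1(x_1):=\sigma\delta_1\sin(2\pi x_1/h_1),\qquad\psi_j(u):=\delta_j\sin(2\pi u/h_j),\quad j\ge2 .$$
For $j\le d-2$, give the $j$-th edge of the chain the pair-copula density $1+\psi_j(u)\varphi'(v)$. Its H\"older constant is at most $2\pi\delta_jh_j^{-s}+2\delta_j\le M$. Give all other edges the independence copula, and take uniform margins. This defines $P_\xi\in\Nc(s,M)$.

Every edge of the chain that involves $j+1$ also involves $j$. The recursion \eqref{rec} therefore gives $U_{j+1|1,\dots,j-1}=X_{j+1}$. The functions $w_j:=F_{j|1,\dots,j-1}$ then satisfy
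$$w_1=x_1,\qquad w_{j+1}=x_{j+1}+\varphi(x_{j+1})\,t_j^\sigma,\qquad t_j^\sigma:=\psi_j(w_j),\qquad j\le d-2.$$
With $t^\sigma(\z):=t^\sigma_{d-2}$, the density of $P_\xi$ has the form
\begin{equation}\label{null}
p^\sigma(\z)\big(1+\varphi'(x_{d-1})\,t^\sigma(\z)\big)\ge0.9^{d-2},
\end{equation}
where $p^\sigma$ is the density of $\Z$. It depends on $\xi$ only through $\sigma$.

\medskip
{\it Step 2: amplification.} Put $\theta_j:=(t_j^+-t_j^-)/2$ and $\bar t_j:=(t_j^++t_j^-)/2$. For $j\ge2$ and $x=x_j$,
$$\theta_j=\delta_j\cos\Big(\frac{2\pi(x+\varphi(x)\bar t_{j-1})}{h_j}\Big)\sin\Big(\frac{2\pi\varphi(x)\theta_{j-1}}{h_j}\Big).$$
The argument of the sine is at most $\pi/2$ in absolute value. The sine is thus at least $2\varphi(x)|\theta_{j-1}|/\delta_{j-1}$ in absolute value. Change variables to $y=x+\varphi(x)\bar t_{j-1}$, whose derivative is at most $1.1$. For $y\in[1/4,3/4]$, we have $\varphi(x)\ge1/6$, and $\cos^2(2\pi y/h_j)$ has integral $1/4$ on this interval. Hence
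$$\int_0^1\theta_j^2\,dx_j\ge\frac1{40}\,\frac{\delta_j^2}{\delta_{j-1}^2}\,\theta_{j-1}^2 .$$
Write $\theta:=\theta_{d-2}$, $\bar t:=\bar t_{d-2}$ and $A:=\{\z:x_1\le1/2\}$. Since $\int_0^{1/2}\theta_1^2=\delta_1^2/4$,
\begin{equation}\label{amp}
\int_A\theta^2\,d\z\ge40^{3-d}\,\delta^2/4 .
\end{equation}

\medskip
{\it Step 3: the alternatives.} Define $Q_\xi$ by adding to the density \eqref{null} the term
\begin{equation}\label{pert}
0.9^d\,\sigma\,\theta(\z)\,\1_A(\z)\,\chi'(x_{d-1})\,\varphi'(x_d).
\end{equation}
This term integrates to zero in $x_{d-1}$, and also in $x_d$. The laws of $(\Z,X_{d-1})$ and $(\Z,X_d)$ are unchanged, so $Q_\xi\in\Ac(s,M)$. The ratio of \eqref{pert} to \eqref{null} is at most $\delta$ in absolute value. The conditional copula densities at $e^*$ are therefore within $\delta$ of one, which gives $\omega_{e^*}\le2\delta$.

Let $\Pi(u,v)=uv$. We have $C_\z=\Pi$ outside $A$. For $\z\in A$, the substitution $u=x+\varphi(x)t^\sigma$ gives
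$$p^\sigma(\z)\iint(C_\z-\Pi)=0.9^d\sigma\theta\int_0^1\chi\,(1+\varphi't^\sigma)\int_0^1\varphi=\frac{0.9^d}{180}\,\sigma\theta t^\sigma=\frac{0.9^d}{180}\,(\theta^2+\sigma\theta\bar t\,).$$
Reflecting $x_1$ inside its cell exchanges $t^+$ and $t^-$. Hence $\theta\bar t$ has integral zero over each cell. Moreover, $\Pb(\Z\in A)=1/2$ and $\bar C_A-\bar C=(\bar C_A-\Pi)/2$. By \eqref{amp}, for every $\xi$,
\begin{equation}\label{sep}
\Delta_{e^*}(Q_\xi)\ge\frac{0.9^d}{360}\int_A\theta^2\,d\z\ge50^{-d}\delta^2 .
\end{equation}

\medskip
{\it Step 4: indistinguishability.} Draw the signs independently and uniformly. The term \eqref{pert} averages to zero over $\sigma$. The densities of the mixtures $\Eb_\xi P_\xi^n$ and $\Eb_\xi Q_\xi^n$ thus coincide at every sample whose rows lie in distinct cells. There are at least $n^3$ cells, all equally likely. Two rows share a cell with probability at most $1/(2n)$, and this bounds the total variation distance between the mixtures. For any test, some $\xi$ therefore satisfies $P_\xi^n(\text{reject})+Q_\xi^n(\text{accept})\ge1-1/n$. This proves (i) and (ii).

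\medskip
{\it Step 5: proof of (iii).} Put $h:=1/(2\lceil n^{3/(d-2)}\rceil)$ and $\delta:=h/20$. The cells are now the cubes of side $h$ in $[0,1]^{d-2}$, and there are at least $n^3$ of them. Use \eqref{null} and \eqref{pert} with
$$p^\sigma=1,\qquad t^\sigma=\sigma\theta,\qquad\theta(\z)=\delta\prod_{j\le d-2}\sin(2\pi x_j/h).$$
The function $\theta$ vanishes on the faces of the cubes. Both densities take their values in $[1/2,3/2]$, and their Lipschitz constants are at most $\max(4\pi\delta/h,8\delta)\le1$. Under $P_\xi$, $X_d$ is independent of the other variables, so $e^*$ is simplified. Here $\bar t=0$ and $\int_A\theta^2=2^{1-d}\delta^2$. The bound on $\omega_{e^*}$, inequality \eqref{sep} and Step 4 apply as before. \hfill$\Box$

\section{Examples of regular pair-copulas}

We prove Proposition~\ref{examples}. Let $f(x,y):=c(u,v)u(1-u)$, with $u=\lambda^{-1}(x)$ and $v=\lambda^{-1}(y)$. This is the conditional density of $\lambda(U)$ given $\lambda(V)=y$. Under the assumption, $\log f$ is $(K+1)$-Lipschitz in each variable. The same is then true of both terms in
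$$g_2(x,y)=\log\int_{-\infty}^0f(x+t,y)\,dt-\log\int_0^\infty f(x+t,y)\,dt .$$
The argument for $g_1$ is symmetric, so $C\in\Cc(2K+2)$.

Lipschitz densities bounded away from zero clearly satisfy the assumption. For the three exchangeable families below, it suffices to bound $u(1-u)\,\partial_u\log c$.
\begin{itemize}
\item {\it Clayton.} We have $u\,\partial_u\log c=-(\theta+1)+(2\theta+1)u^{-\theta}/(u^{-\theta}+v^{-\theta}-1)$, and the last ratio lies in $(0,1]$.
\item {\it Gumbel.} Put $p=-\log u$, $q=-\log v$ and $R=(p^\theta+q^\theta)^{1/\theta}$. Then
$$\log c=p+q-R+(\theta-1)\log(pq)+(1-2\theta)\log R+\log(R+\theta-1).$$
Since $0\le\partial_pR\le1$ and $R\ge p$, we get $|\partial_p\log c|\le K(1+1/p)$. Finally, $1-u\le\min(1,p)$.
\item {\it Student.} Let $p$ and $q$ be the Student quantiles of $u$ and $v$. Up to a constant, $\log c$ is a linear combination of $\log(\nu+p^2)$, $\log(\nu+q^2)$ and $\log(\nu+Q(p,q))$, where $Q$ is a positive definite quadratic form. Hence $|\partial_p\log c|\le K/(1+|p|)$. The Student tails give $u(1-u)\,dp/du\le K(1+|p|)$.
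\end{itemize}
For the Gaussian copula, let $\Phi$ be the standard normal distribution function and put $m:=\lambda\circ\Phi$. Then
$$g_2(x,y)=m\Big(\big(m^{-1}(x)-\rho\,m^{-1}(y)\big)/\sqrt{1-\rho^2}\Big).$$
By the bounds on Mills' ratio, $m'(t)/(1+|t|)$ is bounded above and away from zero. Thus $m^{-1}$ is Lipschitz and vanishes at zero. It follows that $g_2$ is $K(\rho)\,t$-Lipschitz on $[-t,t]^2$ for every $t\ge1$, and the same holds for $g_1$. \hfill$\Box$

\end{document}
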